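# The Reynolds transport theorem for rough domains: sharp conditions on the velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison proved the Reynolds transport formula for differential chains moved by an autonomous velocity field of class at least $C^{1,1}$. Later work reached Lipschitz velocities and domains of finite mass. We go below Lipschitz regularity, for domains of every dimension and of possibly infinite mass, and we find the exact thresholds. The formula determines the motion uniquely if and only if the modulus of continuity of the velocity satisfies Osgood's condition. For domains of positive dimension in $\mathbb R^n$, $n\ge2$, a motion satisfying the formula always exists for a short time if and only if the modulus is $O(r\log(1/r))$. In that case we obtain the sharp lifespan and the sharp rate of roughening. For Lipschitz velocities we remove all finite-mass assumptions.

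## 1. Setting and previous results

Throughout, $0\le k\le n$, $I=[0,\tau]$, and $b:I\times\mathbb R^n\to\mathbb R^n$ is Borel. We write $b\in L^1X$ if $\int_I\|b_t\|_X\,dt<\infty$. A *test form* is a smooth compactly supported form.

**Forms.** Let $B^0$ be the space of bounded continuous forms or vector fields. For $s=j+\theta$, with $j\ge0$ an integer and $0<\theta\le1$, let $B^s=C_b^{j,\theta}$. Thus $B^1$ means bounded and Lipschitz. Put $B^\infty=\bigcap_sB^s$.

**Chains.** A Dirac $k$-chain is a finite sum of functionals $\phi\mapsto\phi(p)(\xi)$, with $\xi\in\Lambda_k\mathbb R^n$. For $s>0$, let $\hat B^s_k$ be the closure of the Dirac chains in $(B^s)^*$, with norm $\|\cdot\|_s$. Up to equivalent norms, these are Harrison's differential chains [H, §§2–3], including the Hölder classes of [H, §5]. Departing from [H], let $\hat B^0_k$ be all currents of finite mass. Set
$$\mathbf N^s_k=\{J\in\hat B^s_k:\ \partial J\in\hat B^s_{k-1}\},\qquad N_s(J)=\|J\|_s+\|\partial J\|_s .$$
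Then $\mathbf N^0$ is the space of normal currents. For $0<\beta<1$, a Whitney decomposition shows that $\mathbf N^\beta_n$ contains every bounded open set whose boundary has upper box dimension less than $n-1+\beta$.

**The transport formula.** For $J\in\mathbf N^s_k$ and $v,\phi,d\phi\in B^s$, put
$$\mathcal R(J;v,\phi)=\langle J,i_vd\phi\rangle+\langle\partial J,i_v\phi\rangle .$$
The Reynolds formula for a moving domain $J_t$ is
$$\langle J_t,\phi_t\rangle-\langle J_0,\phi_0\rangle=\int_0^t\Big(\langle J_u,\dot\phi_u\rangle+\mathcal R(J_u;b_u,\phi_u)\Big)\,du,\qquad t\in I. \tag{R}$$

**Definition.** Let $b\in L^1B^s$. A *solution of class $s$* is a weakly continuous family $(J_t)_{t\in I}$, bounded in $\mathbf N^s_k$, that satisfies (R) for every time-independent test form.

This is the weak form of the geometric transport equation $\dot J=b\wedge\partial J+\partial(b\wedge J)$ of [BDR1]. By Lemma 5 below, a solution satisfies (R) for time-dependent forms too.

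### Best previous results

* Harrison [H, §12] proved the Reynolds formula for $J_t=\Phi_{t*}J$. There $J\in\hat B^q_k$ has compact support, $q\ge1$ is an integer, and $\Phi$ is the flow of an autonomous field in $B^{q+1}$. Seguin and Fried [SF] proved a transport identity for chains that vary sufficiently regularly in time and need not follow a flow.
* Falach and Segev treated general currents under smooth motions [FS1], and flat chains of finite mass under Lipschitz motions [FS2].
* Bonicatto, Del Nin and Rindler [BDR2] proved existence and uniqueness in class $0$ for autonomous Lipschitz fields. **Bonicatto and Del Nin [BD] extended this to $b\in L^1B^1$.** This is the strongest well-posedness theorem for possibly singular currents of general dimension that I know. See also the account in [DFLM], which proves non-uniqueness for certain Sobolev fields.
* More is known in the scalar cases $k=0,n$. Ambrosio and Bernard [AB] proved uniqueness for signed measures ($k=0$, class $0$) under Osgood's condition. Bahouri and Chemin [BC] proved estimates with loss of regularity for log-Lipschitz fields. For recent scalar results see [FM, O1, O2]. A Reynolds theorem for volumes in the DiPerna–Lions setting is in [CV].

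## 2. Results

A *modulus* is a bounded, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. The space $C^\omega$ has the norm
$$\|v\|_\omega=\|v\|_\infty+\sup_{x\ne y}\frac{|v(x)-v(y)|}{\omega(|x-y|)} .$$
The modulus is *Osgood* if $\int_0^1dr/\omega(r)=\infty$. In that case each $b\in L^1C^\omega$ has a unique flow of homeomorphisms $\Phi_t$. We assume nothing about $\operatorname{div}b$.

**Theorem 1 (uniqueness for Osgood fields).** Let $\omega$ be Osgood and $b\in L^1C^\omega$. Suppose that either $\beta=0$, or $0<\beta<\gamma\le1$ and $b\in L^1B^\gamma$. Then there is at most one solution of class $\beta$ with a given initial value.

Moreover, there are smooth diffeomorphisms $\Psi^\delta_t$, converging uniformly to $\Phi_t$, such that every solution of class $\beta$ satisfies
$$J_t=\lim_{\delta\to0}\Psi^\delta_{t*}J_0\quad\text{weakly},\qquad \operatorname{spt}J_t=\Phi_t(\operatorname{spt}J_0).$$

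This extends the uniqueness theorem of [BD] from Lipschitz to Osgood fields, and that of [AB] from $k=0$ to every $k$. It also allows infinite mass. For $n=3$ and $k=1$, it gives uniqueness for the ideal induction equation among divergence-free vector measures of bounded mass.

**Theorem 2 (Reynolds theorem for log-Lipschitz fields).** Let $\lambda,\mu\in L^1(I)$ be nonnegative, and suppose that
$$\|b_t\|_\infty\le\mu(t),\qquad |b_t(x)-b_t(y)|\le|x-y|\Big(\lambda(t)\log^+\frac1{|x-y|}+\mu(t)\Big). \tag{1}$$
Put $\kappa=\min(k,n-1)$. Let $J\in\mathbf N^\beta_k$ and $0\le\beta<\sigma<1$, with
$$(\kappa+\beta)\exp\Big(\int_0^\tau\lambda\,dt\Big)<\kappa+\sigma. \tag{2}$$
Then the pushforwards of $J$ by the flows of the mollified fields converge in $C(I;\mathbf N^\sigma_k)$. The limit $\Phi_{t*}J$ is the unique solution of class $\sigma$ with initial value $J$.

For example, a compact smooth $k$-surface with $1\le k<n$ may immediately acquire infinite area. Nevertheless (R) holds for it as long as $\int_0^t\lambda<\log(1+1/k)$. If $b\in L^1C^\omega$ with $\omega(r)=o(r\log\frac1r)$, then $\int\lambda$ can be made arbitrarily small. The solution then exists on all of $I$, in every class $\sigma\in(\beta,1)$.

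Next let $E^0$ be the space of currents with $L^1$ coefficients, and let $E^j=\hat B^j$ for $j\ge1$. For integers $q\ge1$, put
$$\mathbf F^q_k=\{R+\partial S:\ R\in E^{q-1}_k,\ S\in E^{q-1}_{k+1}\}.$$
The space $\mathbf F^1_k$ contains all flat $k$-chains [F, 4.1.18].

**Theorem 3 (flat chains and Harrison's classes).** Let $q\ge1$ be an integer and $b\in L^1B^q$.

(a) There is at most one solution of class $q$ with a given initial value.

(b) For every $J\in\mathbf F^q_k$, the family $\Phi_{t*}J$ lies in $\mathbf F^q_k$ and is a solution of class $q$.

For $q=1$, this removes the mass assumptions in [BD], and it does not need the finite-mass assumption of [FS2]. For $q\ge2$, it extends Harrison's theorem on $\mathbb R^n$ to time-dependent fields and to the larger space $\mathbf F^q\supset\hat B^{q-1}$, without compact support. It also adds uniqueness.

**Theorem 4 (the thresholds are exact).** Let $n\ge2$ and $1\le k\le n$, and let $\omega$ be a modulus. In (a)–(c), "always" means for every $b\in L^1C^\omega$ and every compactly supported normal $k$-current as initial value.

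(a) Solutions of class $0$ are always unique if and only if $\omega$ is Osgood.

(b) A solution of some class always exists for a short time if and only if $\omega(r)=O(r\log\frac1r)$ as $r\to0$.

(c) A solution of class $0$ always exists for a short time if and only if $\omega(r)=O(r)$.

(d) If $n\ge3$ and $k<n$, the counterexample in (b) can be chosen with $\operatorname{div}b=0$ and with a $k$-cube as initial value.

(e) For each $\beta\in[0,1)$ there are $J\in\mathbf N^\beta_k$ and an autonomous field satisfying (1) with $\lambda=1$ such that a solution of class $\sigma<1$ on $[0,\tau]$ can exist only if $(\kappa+\beta)e^\tau\le\kappa+\sigma$.

By (e), the lifespan given by Theorem 2 is exact, and so is the exponent, apart from the case of equality in (2), which we do not treat. The "if" part of (c) is the existence theorem of [BD].

## 3. Two identities

Fix a smooth probability density $\rho$ supported in the unit ball, and put $\rho_\varepsilon=\varepsilon^{-n}\rho(\cdot/\varepsilon)$. We use two standard facts.

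**(P)** If $J\in\hat B^s$, and $\phi^i\to\phi\in B^s$ pointwise with $\sup_i\|\phi^i\|_{B^s}<\infty$, then $\langle J,\phi^i\rangle\to\langle J,\phi\rangle$.

For $s>0$ this is clear for Dirac chains and follows by density. For $s=0$ it is dominated convergence.

By mollification and cutoff, every $\phi\in B^s$ is such a limit of test forms. Hence a chain is determined by the current it defines, and $\hat B^s\subset\hat B^{s'}$ for $s<s'$, with compatible pairings. (For $s=0$, approximate a measure by Riemann sums.) It also follows that $\langle\partial J,\psi\rangle=\langle J,d\psi\rangle$ for $J\in\mathbf N^s$ and $\psi\in B^\infty$.

Call a field $v$ *regular* if $v\in L^1B^N$ for every $N$.

**(O)** If $b\in L^1C^\omega$ with $\omega$ Osgood, then the flows of regular fields $v$ converge to $\Phi$, uniformly on $I\times\mathbb R^n$, as $\int_I\|b_t-v_t\|_\infty\,dt\to0$.

Indeed, the distance $\Delta$ between corresponding trajectories satisfies
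$$\Delta(t)\le\int_I\|b_u-v_u\|_\infty\,du+\int_0^t\|b_u\|_\omega\,\omega(\Delta(u))\,du,$$
and Osgood's lemma [BCD, §3.1] applies.

Note also that $\mathcal R(J;b,d\phi)=\mathcal R(\partial J;b,\phi)$. So **the boundary of a solution is a solution** of the same class.

**Lemma 5.** Let $(J_t)$ be a solution of class $s$. Suppose $\phi_t=\phi_0+\int_0^t\dot\phi_u\,du$ pointwise, where $\dot\phi\in L^1B^s$ and both $\phi_t$ and $d\phi_t$ are bounded in $B^s$. Then (R) holds.

*Proof.* Mollify and cut off $\phi_t$ in space. By (P) and dominated convergence, it suffices to treat smooth forms supported in a fixed compact set, with $\dot\phi\in L^1B^N$ for all $N$. The same approximation, with weak continuity of $J_t$, shows that all the integrands are measurable.

Put $G_u=\mathcal R(J_u;b_u,\cdot)$. Testing with the fixed form $\phi_t$ gives
$$\langle J_t,\phi_t\rangle-\langle J_0,\phi_0\rangle=\int_0^t\langle J_0,\dot\phi_w\rangle\,dw+\int_0^t\Big(G_u(\phi_u)+\int_u^tG_u(\dot\phi_w)\,dw\Big)du .$$
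Now apply Fubini's theorem and the identity $\langle J_0,\dot\phi_w\rangle+\int_0^wG_u(\dot\phi_w)\,du=\langle J_w,\dot\phi_w\rangle$. ∎

Let $v$ be regular. Write $\Psi_{t,u}$ for its flow from time $u$ to time $t$, and $\Psi_t=\Psi_{t,0}$. With $L_v=i_vd+di_v$, the classical identities
$$\partial_t\Psi_{t,u}^*\phi=\Psi_{t,u}^*L_{v_t}\phi,\qquad \partial_u\Psi_{t,u}^*\phi=-L_{v_u}\Psi_{t,u}^*\phi \tag{3}$$
hold in integrated form for test forms $\phi$. The first shows that $\Psi_{t*}J$ satisfies (R), with velocity $v$, for every chain $J$ and every fixed test form. The second gives the following comparison.

**Lemma 6.** Let $(J_t)$ be a solution of any class for $b$, and let $v$ be regular. Fix $t$ and a test form $\phi$, and put $\phi_u=\Psi_{t,u}^*\phi$. Then
$$\langle J_t-\Psi_{t*}J_0,\phi\rangle=\int_0^t\mathcal R(J_u;b_u-v_u,\phi_u)\,du. \tag{4}$$

*Proof.* Lemma 5 applies to $\phi_u$. By (3), $\langle J_u,\dot\phi_u\rangle=-\mathcal R(J_u;v_u,\phi_u)$. ∎

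## 4. Proof of Theorem 1

We use Holmgren's duality method in the form (4). Mollifying $b$ at a fixed scale $\varepsilon$ would stretch forms by $\exp(C\omega(\varepsilon)/\varepsilon)$, which can overwhelm the error $\omega(\varepsilon)$. Instead we let the scale grow in time according to Osgood's differential equation. The stretching is then an arbitrarily small negative power of the scale. Time-dependent parameters play a related role in [BC].

**Step 1: the scale.** Put $\ell(t)=\|b_t\|_\omega$. There is $c=c(\rho)\ge1$ such that
$$\|b_t-\rho_\varepsilon*b_t\|_\infty\le\ell(t)\omega(\varepsilon),\qquad\|D^j(\rho_\varepsilon*b_t)\|_\infty\le c\,\ell(t)\omega(\varepsilon)\varepsilon^{-j}\quad(j=1,2).$$
Choose $\eta\in(0,1)$ so small that $p=(n+2)\eta$ satisfies $p<1$, and also $p<\gamma-\beta$ if $\beta>0$. For $\delta>0$ define $\varepsilon(t)\ge\delta$ by
$$\int_\delta^{\varepsilon(t)}\frac{dr}{\omega(r)}=\frac c\eta\int_0^t\ell(u)\,du .$$
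Then $\varepsilon$ is nondecreasing and absolutely continuous, and $\eta\dot\varepsilon=c\,\ell\,\omega(\varepsilon)$. Osgood's condition gives
$$\varepsilon(\tau)\to0\quad\text{as }\delta\to0. \tag{5}$$
We may therefore assume $\varepsilon(\tau)\le1$. The field $v_t=\rho_{\varepsilon(t)}*b_t$ is regular, and
$$\|b_t-v_t\|_\infty\le\eta\dot\varepsilon,\qquad\|Dv_t\|_\infty\le\eta\frac{\dot\varepsilon}{\varepsilon},\qquad\|D^2v_t\|_\infty\le\eta\frac{\dot\varepsilon}{\varepsilon^2}. \tag{6}$$
Let $\Psi=\Psi^\delta$ be its flow. By (5), (6) and (O), $\Psi^\delta_t\to\Phi_t$ uniformly. Below, constants are independent of $\delta$ and $u$.

**Step 2: stretching.** Fix $u\le t$ and put $K=\varepsilon(u)^{-\eta}\ge1$. For $u\le w\le w'\le t$, Gronwall's inequality and (6) give
$$\|D\Psi_{w',w}\|_\infty\le\big(\varepsilon(w')/\varepsilon(w)\big)^\eta\le K .$$
Differentiating the variational equation gives, along each trajectory,
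$$D^2\Psi_{t,u}=\int_u^tD\Psi_{t,w}\,D^2v_w\,[D\Psi_{w,u},D\Psi_{w,u}]\,dw .$$
By (6), $\|D^2\Psi_{t,u}\|_\infty\le K^3/\varepsilon(u)$.

Fix a test form $\phi$. Let $\psi_u$ denote either $\phi_u=\Psi_{t,u}^*\phi$ or $d\phi_u=\Psi_{t,u}^*d\phi$. Both are pullbacks of fixed test forms of degree at most $n$. Hence
$$\|\psi_u\|_\infty+\varepsilon(u)\|D\psi_u\|_\infty\le CK^{n+2}=C\varepsilon(u)^{-p}. \tag{7}$$

**Step 3: the error.** Let $(J_t)$ be a solution of class $\beta$, and put $M=\sup_uN_\beta(J_u)$. If $\beta=0$, then (4), (6) and (7) give
$$|\langle J_t-\Psi^\delta_{t*}J_0,\phi\rangle|\le CM\int_0^t\dot\varepsilon\,\varepsilon^{-p}\,du\le CM\,\varepsilon(\tau)^{1-p}.$$

If $\beta>0$, write $\varepsilon=\varepsilon(u)$. Standard mollifier estimates and interpolation in (7) give
$$\|b_u-v_u\|_\infty\le C\varepsilon^\gamma\|b_u\|_{B^\gamma},\qquad\|b_u-v_u\|_{B^\beta}\le C\varepsilon^{\gamma-\beta}\|b_u\|_{B^\gamma},\qquad\|\psi_u\|_{B^\beta}\le C\varepsilon^{-\beta-p}.$$
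Since $\|fg\|_{B^\beta}\le C(\|f\|_\infty\|g\|_{B^\beta}+\|f\|_{B^\beta}\|g\|_\infty)$, we obtain
$$\|i_{b_u-v_u}\psi_u\|_{B^\beta}\le C\varepsilon^{\gamma-\beta-p}\|b_u\|_{B^\gamma}.$$
So (4) yields
$$|\langle J_t-\Psi^\delta_{t*}J_0,\phi\rangle|\le CM\,\varepsilon(\tau)^{\gamma-\beta-p}\int_I\|b_u\|_{B^\gamma}\,du .$$

In both cases the right side tends to $0$ by (5). The maps $\Psi^\delta_t$ do not depend on the solution, so uniqueness follows.

**Step 4: supports.** Suppose $\operatorname{spt}\phi$ misses the closed set $\Phi_t(\operatorname{spt}J_0)$. Then it misses $\Psi^\delta_t(\operatorname{spt}J_0)$ for small $\delta$, so $\langle J_t,\phi\rangle=0$. Thus $\operatorname{spt}J_t\subset\Phi_t(\operatorname{spt}J_0)$. For the reverse inclusion, apply this to $u\mapsto J_{t-u}$, which is a solution for the field $-b_{t-u}$. ∎

## 5. Proof of Theorem 2

We need to push chains forward by Hölder maps. This goes back to Züst [Z], and Bouafia [Bo] proved it for fractional currents with the same exponents as below. We give a direct proof of the version we need.

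For $0<\alpha\le1$ and $H>0$, let $\mathcal H$ be the set of maps $f:\mathbb R^n\to\mathbb R^n$ such that $|f(x)-f(y)|\le H|x-y|^\alpha$ whenever $|x-y|\le1$.

**Lemma 7.** Let $0<\beta<\sigma<1$ and $J\in\mathbf N^\beta_k$. Suppose $\theta:=\alpha(\kappa+\sigma)-\kappa-\beta>0$. Then there is a bounded map $\mathcal H\ni f\mapsto f_*J\in\mathbf N^\sigma_k$ that is uniformly continuous for the sup distance. It agrees with the usual pushforward when $Df\in B^\infty$.

*Proof.* Let $\|\phi\|_{B^\sigma}\le1$. For $j\ge0$ and $h=2^{-j}$, put
$$f_j=\rho_h*f,\qquad\phi_j=\rho_{h^\alpha}*\phi,\qquad\langle T_j^f,\phi\rangle=\langle J,f_j^*\phi_j\rangle .$$
For fixed $j$, the map $J\mapsto T^f_j$ is bounded from $\hat B^\beta$ to $(B^\sigma)^*$, uniformly in $f$. It sends Dirac chains to currents of finite mass. Hence $T_j^f\in\hat B^\sigma$. Also, for $f,g\in\mathcal H$,
$$\|T^f_j-T^g_j\|_\sigma\le C_j\|f-g\|_\infty\|J\|_\beta. \tag{8}$$

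Write $\psi=O_h(a)$ if $\|\psi\|_\infty+h\|D\psi\|_\infty\le Ca$. Such bounds multiply under products, and they imply $\|\psi\|_{B^\beta}\le Cah^{-\beta}$. Put $w=f_{j+1}-f_j$ and $F_z=f_j+zw$ for $0\le z\le1$. Mollifier estimates and the chain rule give
$$w=O_h(h^\alpha),\qquad DF_z=O_h(h^{\alpha-1}),\qquad\phi_j\circ F_z=O_h(1),$$
$$(d\phi_j)\circ F_z=O_h(h^{\alpha\sigma-\alpha}),\qquad(\phi_{j+1}-\phi_j)\circ F_z=O_h(h^{\alpha\sigma}).$$
Let $Q$ be the homotopy operator
$$(Q\psi)(\xi_1,\xi_2,\dots)=\int_0^1(\psi\circ F_z)(w,DF_z\xi_1,DF_z\xi_2,\dots)\,dz,$$
with $Q=0$ on functions. The homotopy formula gives $f_{j+1}^*\phi_{j+1}-f_j^*\phi_j=A_j+dA_j'$, where
$$A_j=f_{j+1}^*(\phi_{j+1}-\phi_j)+Q\,d\phi_j=O_h\big(h^{\alpha\sigma+k(\alpha-1)}\big),\qquad A_j'=Q\phi_j=O_h\big(h^{\alpha+(k-1)(\alpha-1)}\big).$$

If $k=n$, we use a better decomposition. Here $d\phi_j=0$. The function $\rho_{2^{-\alpha}}-\rho$ has integral zero, so it is the divergence of a smooth compactly supported field. Rescaling this field and convolving it with $\phi$ gives $\phi_{j+1}-\phi_j=d\psi_j$, with $\psi_j\circ F_1=O_h(h^\alpha)$. We then take $A_j=0$ and $A_j'=Q\phi_j+f_{j+1}^*\psi_j$. The bound on $A'_j$ is unchanged.

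In every case $A_j$ and $A'_j$ belong to $B^\infty$ and are $O_h(h^{\alpha\sigma+\kappa(\alpha-1)})$. Pairing them with $J$ and $\partial J$ respectively gives
$$\|T^f_{j+1}-T^f_j\|_\sigma\le C\,2^{-j\theta}N_\beta(J).$$
So $f_*J:=\lim_jT_j^f$ exists in $\hat B^\sigma$, uniformly in $f\in\mathcal H$. It is bounded in $f$, and by (8) it is uniformly continuous in $f$.

If $k\ge1$, the same construction applies to $\partial J$, because replacing $\kappa$ by $k-1\le\kappa$ does not decrease $\theta$. Since $d$ commutes with mollification and pullback, $\partial f_*J=f_*\partial J$. This gives the assertions in $\mathbf N^\sigma$.

Finally, if $Df\in B^\infty$ and $\phi$ is a test form, then $f_j^*\phi_j\to f^*\phi$ in $B^1$. So $f_*J$ is the usual pushforward. ∎

*Proof of Theorem 2.* Since (2) is strict, we may increase $\beta$ slightly and assume $\beta>0$. By (1), $b\in L^1B^\gamma$ for every $\gamma<1$. Also $b\in L^1C^\omega$ for the Osgood modulus equal to $r\log(e/r)$ on $[0,1]$ and to $1$ afterwards. Theorem 1 therefore gives uniqueness in class $\sigma$.

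The regular fields $b^\varepsilon_t=\rho_\varepsilon*b_t$ also satisfy (1). Let $\Phi^\varepsilon$ be their flows. For $0<|x-y|\le1$, the function $z(t)=\log|\Phi^\varepsilon_t(x)-\Phi^\varepsilon_t(y)|$ satisfies
$$\dot z\le\lambda\max(-z,0)+\mu .$$
Because $z(0)\le0$, the function $\bar z(t)=z(0)e^{-\int_0^t\lambda}+\int_0^t\mu$ satisfies the reverse inequality. The right side is Lipschitz in $z$ with an integrable constant, so $z\le\bar z$. Thus $\Phi^\varepsilon_t\in\mathcal H$ with
$$\alpha=e^{-\int_0^\tau\lambda},\qquad H=e^{\int_0^\tau\mu}.$$
By (O), $\Phi^\varepsilon\to\Phi$ uniformly, so $\Phi_t\in\mathcal H$ too. All these flows are continuous in $t$ for the sup distance.

Condition (2) says that $\theta>0$. By Lemma 7, $\Phi^\varepsilon_{t*}J\to\Phi_{t*}J$ in $C(I;\mathbf N^\sigma_k)$. By (3), $\Phi^\varepsilon_{t*}J$ satisfies (R) with velocity $b^\varepsilon$ for fixed test forms. For $\sigma<\gamma<1$,
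$$\int_I\|b^\varepsilon_t-b_t\|_{B^\sigma}\,dt\le C\varepsilon^{\gamma-\sigma}\int_I\|b_t\|_{B^\gamma}\,dt\to0 .$$
Hence (R) passes to the limit. ∎

## 6. Proof of Theorem 3

**(a)** The argument is a dual form of the commutator lemma of Friedrichs and DiPerna–Lions [DL]. In Lemma 6 take $v=\rho_\varepsilon*b$, with $\varepsilon\le1$ constant. Put $\ell(u)=\|b_u\|_{B^q}$. Then
$$\|v_u\|_{B^q}\le\ell(u),\qquad\|D^{q+1}v_u\|_\infty\le C\ell(u)/\varepsilon,\qquad\|b_u-v_u\|_\infty\le C\varepsilon\,\ell(u).$$
Differentiating the flow equation and using Gronwall's inequality, we get
$$\|D^j\Psi_{t,u}\|_\infty\le C\quad(1\le j\le q),\qquad\|D^{q+1}\Psi_{t,u}\|_\infty\le C/\varepsilon. \tag{9}$$
For $\psi_u\in\{\phi_u,d\phi_u\}$, it follows that $\|D^j\psi_u\|_\infty\le C$ for $j<q$, and $\|D^q\psi_u\|_\infty\le C/\varepsilon$.

In the Leibniz expansion of the derivatives of $i_{b_u-v_u}\psi_u$ up to order $q$, the factor $D^q\psi_u$ occurs only multiplied by the undifferentiated field $b_u-v_u$. Therefore
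$$\|i_{b_u-v_u}\psi_u\|_{B^q}\le C\ell(u),\qquad\|i_{b_u-v_u}\psi_u\|_\infty\le C\varepsilon\,\ell(u).$$
By (P), the integrand in (4) tends to $0$ for almost every $u$ as $\varepsilon\to0$. It is dominated by $C\ell(u)\sup_wN_q(J_w)$. Thus $J_t=\lim_{\varepsilon\to0}\Psi_{t*}J_0$ weakly, which proves uniqueness.

**(b)** Smooth compactly supported currents are dense in $E^{q-1}$. For $q\ge2$ this holds because mollifications of a Dirac chain converge to it in $\hat B^1$. Such currents $R$ belong to $\mathbf N^q$ and satisfy $N_q(R)\le C\|R\|_{E^{q-1}}$. Hence $E^{q-1}$ embeds continuously in $\mathbf N^q$.

By (9) and (O), $D\Phi_t$ is bounded in $W^{q-1,\infty}$. The maps $\Phi_t$ are also uniformly bi-Lipschitz. So the formula $\langle\Phi_{t*}R,\phi\rangle=\langle R,\Phi_t^*\phi\rangle$ defines uniformly bounded operators on $E^{q-1}$. For $q=1$, this follows from the change of variables formula. For $q\ge2$, the operator $\Phi_t^*$ is bounded on $B^{q-1}$, and its adjoint preserves Dirac chains. Consequently
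$$\sup_tN_q(\Phi_{t*}R)\le C\|R\|_{E^{q-1}}. \tag{10}$$

Suppose $R$ is smooth and compactly supported. Then this pushforward agrees with that of Lemma 7, because $Df_j\to Df$ boundedly and almost everywhere when $f$ is Lipschitz. By Theorem 2 with $\lambda=0$, the family $\Phi_{t*}R$ is a solution. By (10) and density, $\Phi_{t*}R$ is a solution of class $q$ for every $R\in E^{q-1}$.

Boundaries of solutions are solutions. So for $J=R+\partial S$, the family
$$\Phi_{t*}J:=\Phi_{t*}R+\partial\Phi_{t*}S\in\mathbf F^q_k$$
is a solution of class $q$. By (a), it does not depend on the decomposition. For flat chains it is the usual Lipschitz pushforward. ∎

*Remark.* In Harrison's case, where $J\in\hat B^{q-1}$ and $q\ge2$, the solution is bounded in $\hat B^{q-1}$. The approximation in Lemma 5 then gives (R) whenever $\phi_t$ is bounded in $B^q$ and $\dot\phi\in L^1B^{q-1}$. So the forms need no more spatial regularity than in [H].

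## 7. Proof of Theorem 4

The "if" parts of (a) and (b) follow from Theorems 1 and 2. For the "if" part of (c), use Theorem 2 with $\lambda=0$. The flows $\Phi^\varepsilon_t$ are then uniformly Lipschitz, and mass is weakly lower semicontinuous. It remains to construct counterexamples.

### 7.1. Non-uniqueness

This is the classical ODE example. If $\omega$ is not Osgood, let $b(x)=\omega(|x_1|)e_1$, and define $\xi(t)$ by $\int_0^{\xi(t)}dr/\omega(r)=t$.

For $k<n$, let $P$ be a $k$-cube in $\{x_1=0\}$. Both $P$ and $P+\xi(t)e_1$ are solutions of class $0$. For $k=n$, both $0$ and the box $[0,\xi(t)]\times[0,1]^{n-1}$ are solutions with initial value $0$. This proves (a).

### 7.2. Preparations

Lemma 6 has the following consequence for solutions of every class.

**(L)** If $v$ is regular and $b_u=v_u$ on $\operatorname{spt}\Psi_{t,u}^*\phi$ for all $u\le t$, then $\langle J_t,\phi\rangle=\langle\Psi_{t*}J_0,\phi\rangle$.

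For $k<n$, let $\Sigma(a)$ be the oriented $k$-sphere of radius $a\le1$ centred at $0$ in $\mathbb R^{k+1}\subset\mathbb R^n$. It is a cycle and annihilates constant forms, so $N_\beta(\Sigma(a))\le Ca^{k+\beta}$. When $k=n-1$, the ball that it bounds satisfies the same estimate.

For $k<n$, our examples for (b), (c) and (e) are weighted sums of spheres. For $k=n$, take the example of dimension $n-1$ and replace each sphere by its ball. The boundary of a solution for this datum would be a solution for the spheres, and $\kappa$ is the same. So we assume $1\le k<n$ from now on.

Fix a smooth function $\chi$, compactly supported in $\{|z|<3\}$ and equal to $1$ on $\{|z|\le2\}$.

### 7.3. The exponent: proof of (e)

Let $b(z)=\chi(z)\,z\log(1/|z|)$. Then $|Db(z)|\le\log^+(1/|z|)+C$ in operator norm. The mean of $\log^+(1/|z|)$ over a segment of length $h\le1$ is at most $\log(2/h)+1$. So (1) holds with $\lambda=1$ and a constant $\mu$. In the unit ball, the flow preserves rays and sends radius $a$ to $a^\alpha$, where $\alpha=e^{-t}$.

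Put $a_m=2^{-m}$ and
$$J=\sum_{m\ge1}m^{-2}a_m^{-k-\beta}\,\Sigma(a_m)\in\mathbf N^\beta_k .$$
Let $(J_t)$ be a solution of class $\sigma$ with initial value $J$, and fix $t$. Choose a test form $\phi$ with $\langle\Sigma(1),\phi\rangle=1$, supported in $\{2^{-\alpha}<|z|<2^\alpha\}$. Let $\phi^m$ be its pullback under $z\mapsto z/a_m^\alpha$.

The backward trajectories from $\operatorname{spt}\phi^m$ stay a positive distance from the origin, and $b$ is smooth away from the origin. So (L) gives
$$m^{-2}a_m^{-k-\beta}=\langle J_t,\phi^m\rangle\le\|J_t\|_\sigma\|\phi^m\|_{B^\sigma}\le Ca_m^{-\alpha(k+\sigma)} .$$
Letting $m\to\infty$ gives $(k+\beta)e^t\le k+\sigma$. This proves (e).

### 7.4. Fields built from cells

Let $p_m=2^{-m}e_1$ and $0<r_m\le2^{-m}/20$ for $m\ge1$. The *cells* $\{|z-p_m|<3r_m\}$ are disjoint. Let $U_m(u,z)$ be model fields that are

* smooth in $z$ and compactly supported in $\{|z|<3\}$;
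* bounded in $B^1$, uniformly in $m$ and $u$;
* piecewise constant in $u$, and zero for $u>u_m$.

Given $0<L_m\le\omega(r_m)/r_m$, set
$$b_t(z)=\sum_mL_mr_m\,U_m\Big(L_mt,\frac{z-p_m}{r_m}\Big).$$
Between two points at distance $h$, each summand changes by at most $CL_m\min(h,r_m)$. By concavity and monotonicity of $\omega$, this is at most $C\omega(h)$. At most two summands contribute, so $\sup_t\|b_t\|_\omega<\infty$.

In the $m$-th cell the flow is a rescaled copy of the model flow, and it stops at time $u_m/L_m$. We shall arrange that $u_m/L_m\to0$. Apply (L) with $v$ equal to the $m$-th summand. For each $t>0$ and all large $m$, it shows that any solution $J_t$ agrees in that cell with the image of $J_0$ under the completed model flow.

### 7.5. Proof of (b) and (c)

Given $\delta_m\in(0,1)$, take $U_m=\chi(z)z$ up to time $u_m=\log(1/\delta_m)$. This flow carries $\Sigma(\delta_m)$ to $\Sigma(1)$. The cycle
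$$J=\sum_m2^{-m}(\delta_mr_m)^{-k}\,\big(p_m+\Sigma(\delta_mr_m)\big)$$
is normal and compactly supported. For $t>0$ and large $m$, any solution starting at $J$ equals
$$2^{-m}(\delta_mr_m)^{-k}\,\big(p_m+\Sigma(r_m)\big) \tag{11}$$
in the $m$-th cell.

Suppose $\omega(r)\ne O(r)$. Take $\delta_m=2^{-m}$ and $L_m=m^2$, and choose $r_m$ with $\omega(r_m)/r_m\ge m^2$. Then $u_m/L_m\to0$. The mass of (11) is a fixed positive multiple of $2^{m(k-1)}$. Hence $J_t$ has infinite mass for every $t>0$. This proves (c).

Suppose $\omega(r)\ne O(r\log\frac1r)$. Choose $r_m$ so that
$$L_m:=m^2\log(1/r_m)\le\omega(r_m)/r_m,\qquad\text{and put }\delta_m=r_m^m. \tag{12}$$
Then $u_m/L_m=1/m$. Also $L_m\le C\log^3(1/r_m)$, so $b_t$ is bounded in $B^\gamma$ for every $\gamma<1$. The equation thus makes sense in every class below $1$.

Fix a test form $\phi$ supported in $\{|z|<3\}$ with $\langle\Sigma(1),\phi\rangle=1$. Let $\phi^m$ be its pullback under $z\mapsto(z-p_m)/r_m$. By (11), for $t>0$ and large $m$,
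$$\langle J_t,\phi^m\rangle\ge c\,r_m^{-m},\qquad\text{while}\qquad\|\phi^m\|_{C^N}\le C_Nr_m^{-k-N}\quad\text{for every }N, \tag{13}$$
where $c>0$ is independent of $m$. All the $\phi^m$ are supported in one compact set, on which any current has finite order. So no current $J_t$ satisfies (13). This proves (b).

### 7.6. A cube in an incompressible flow: proof of (d)

First let $1\le k\le n-2$, and write $z=(x,y)\in\mathbb R^k\times\mathbb R^{n-k}$. Let $J$ be the cube $[-1,1]^k\times\{0\}$. We keep the parameters (12) and change the model flow. It now coils the plane $\{y=0\}$ into a thin helix and then widens the helix.

Fix a nonzero $\zeta\in C_c^\infty(\{|x|<1\})$ with $0\le\zeta\le1$. With $\delta=\delta_m$, put
$$g(x)=\zeta(x)\big(\cos(x_1/\delta),\ \sin(x_1/\delta),\ 0,\dots,0\big)\in\mathbb R^{n-k}.$$

*First stage, of duration $1$.* Choose smooth divergence-free fields $Y_1,Y_2$ on $\mathbb R^{n-k}$, compactly supported in $\{|y|<2\}$ and equal to $\partial_{y_1},\partial_{y_2}$ on $\{|y|\le1\}$. They are obtained by cutting off linear stream functions for the $(y_1,y_2)$-plane. Use
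$$U_m=\delta\big(g_1(x)Y_1(y)+g_2(x)Y_2(y)\big).$$
This field is divergence-free, and bounded in $B^1$ independently of $\delta$. It carries $(x,0)$ to $(x,\delta g(x))$.

*Second stage, of duration $\log(1/\delta)$.* With $G_i=\chi(z)\,x_1y_i$, use
$$U_m=\sum_{i=1}^2\big((\partial_{x_1}G_i)\,\partial_{y_i}-(\partial_{y_i}G_i)\,\partial_{x_1}\big).$$
This field is divergence-free and tangent to $\{y=0\}$. On $\{|z|\le2\}$ it equals $-2x_1\partial_{x_1}+y_1\partial_{y_1}+y_2\partial_{y_2}$.

After both stages, a point $(x,0)$ with $|x|\le1$ has moved to
$$(\delta^2x_1,\ x_2,\dots,x_k,\ g(x)).$$
All other points of $\{y=0\}$ remain in that plane. Consider the test form
$$\phi=\chi\cdot(y_1\,dy_2-y_2\,dy_1)\wedge dx_2\wedge\dots\wedge dx_k .$$
It vanishes on $\{y=0\}$, and $g_1\,dg_2-g_2\,dg_1=\delta^{-1}\zeta^2\,dx_1$. So its integral over the transported plane is $\delta^{-1}\int\zeta^2\,dx$.

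Here $u_m=1+m\log(1/r_m)$, so $u_m/L_m\to0$. With $\phi^m$ rescaled as before, (13) holds again for every $t>0$. Hence there is no solution.

Finally, let $k=n-1\ge2$. Use the field just constructed for dimension $n-2$, and the cube $[-1,1]^{n-2}\times[0,2]\times\{0\}$. In every cell, its boundary agrees up to sign with the $(n-2)$-cube used above. The boundary of a solution would therefore satisfy (13) up to sign, which is impossible. This proves (d) and completes the proof of Theorem 4. ∎
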